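\documentclass[11pt,reqno,a4paper]{amsbook}
\usepackage{amsmath,amssymb}
\numberwithin{section}{chapter}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{noname}[thm]{}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\R}{\mathcal R}
\DeclareMathOperator{\DA}{DA}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Hom}{\underline{Hom}}
\DeclareMathOperator{\End}{\underline{End}}
\DeclareMathOperator{\Spec}{Spec}
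\newcommand{\cons}{\mathrm{cons}}

\begin{document}

\title{The singular support of a motive and the conservativity of nearby cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in characteristic $p$ the analogue for rational \'etale motives of Beilinson's theorem on the dimension of the singular support is equivalent to Ayoub's conservation conjecture for the motivic nearby cycles functor. The case of the affine plane already implies the conjecture, and with it the Schur finiteness of all constructible motives over fields of characteristic $p$. The same construction shows unconditionally that Beilinson's theorem is false for Nisnevich motives with $\FF_2$-coefficients.
\end{abstract}

\maketitle

\chapter*{Introduction}

\section*{Overview}

Let $X$ be a smooth variety of dimension $n$ over an algebraically closed field. To a constructible \'etale sheaf on $X$ Beilinson attaches a closed conical subset of $T^*X$, its singular support. It contains the differentials of all functions at the points where the sheaf fails to be locally acyclic. The main theorem of \cite{Bei} says that all its irreducible components have dimension $n$. The theory of characteristic cycles rests on this fact.

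Preis \cite{Pre} carried the definition over to \'etale motives, using the notion of universal local acyclicity of Lu--Zheng \cite{LZ}. He defined the weak singular support $SS^w(M)$ of a constructible motive $M$ and proved that it can be read off from Ayoub's nearby cycles functor. The dimension of $SS^w(M)$ is not determined there. Beilinson's argument uses the perverse t-structure and the purity of the branch locus, and neither is available for motives.

We show that this question is the same as an old conjecture. For a closed point $x$ of a smooth curve $C$ over $k$, the total nearby cycles give a functor
\[
\Psi_x:\DA^{\cons}_{\text{\'et}}(k(C),\Q)\longrightarrow \DA^{\cons}_{\text{\'et}}(k,\Q).
\]
Ayoub's \emph{conservation conjecture} predicts that $\Psi_x$ is conservative. He formulated it in characteristic zero in \cite[\S 5]{Ay1}. In every characteristic it would follow from the conservativity of the $\ell$-adic realization. Our main result is the following.

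\begin{ThmA}[\ref{thm:equidim}, \ref{pf:A}]
Let $p$ be a prime. The following statements, each asserted for all algebraically closed fields $k$ of characteristic $p$, are equivalent.
\begin{enumerate}
\item The functor $\Psi_x$ is conservative for every smooth curve over $k$ and every closed point $x$.
\item For every smooth variety $X$ over $k$ and every $M$ in $\DA^{\cons}_{\text{\'et}}(X,\Q)$, all irreducible components of $SS^w(M)$ have dimension $\dim X$.
\item Statement (2) holds for $X=\A^2_k$.
\item A dualizable object of $\DA_{\text{\'et}}(\PP^1_k,\Q)$ whose stalk at $\infty$ vanishes is zero.
\end{enumerate}
\end{ThmA}

We do not prove that these statements hold, and in characteristic zero we do not prove that they are equivalent. The next theorem shows how strong (3) is. In characteristic zero Ayoub deduced Schur finiteness from his conjecture by a different method \cite[\S 5]{Ay1}.

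\begin{ThmB}[\ref{thm:schur}]
Assume that the equivalent statements of Theorem A hold. Then every constructible rational motive over a field of characteristic $p$ is Schur finite. Moreover the Chow motive of every smooth hypersurface of degree prime to $p$ over such a field is finite dimensional in the sense of Kimura.
\end{ThmB}

The definition of $SS^w$ makes sense in every motivic $\infty$-category. Without \'etale descent the analogue of (4) fails, and we obtain a counterexample.

\begin{ThmC}[\ref{thm:nis}]
Let $K=\mathbb C(c)$. There is a constructible Nisnevich motive in $\DM(\A^2_K,\FF_2)$ whose weak singular support has an irreducible component of dimension one.
\end{ThmC}

The implication (3)$\Rightarrow$(1) is a construction. From a motive killed by $\Psi_x$ we produce a non-zero dualizable motive $M$ on $\PP^1$ which vanishes at $\infty$. It behaves like a bump function. The singular support of $M(y/x^2)$ then contains a single cotangent line at the origin as a component.

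For (1)$\Rightarrow$(2) we move a test function in a family. A component of small dimension gives a characteristic point which disappears for the general member. After a Fourier transform this point defines an idempotent in the nearby cycles of a dualizable motive, and the idempotent vanishes for general parameters. We prove that it vanishes everywhere. For this we need a local monodromy theorem for motives over a base of any dimension (Theorem \ref{thm:monodromy}).

Several ideas come from earlier work. Detecting the singular support by the identity endomorphism goes back to the functor $\mu hom$ of Kashiwara--Schapira \cite{KS}. For \'etale sheaves in characteristic $p$ this is developed by Saito \cite{Sai} and Saito--Xiong--Yang \cite{SXY}, and the obstruction which we use in Chapter 2 is close to the one of Yang--Zhao \cite{YZ}. The Fourier transform is used as in Katz--Laumon \cite{KL} and in Laumon's stationary phase \cite{Lau}. Logarithmic motives are modelled on \cite{Ay3}. Theorem \ref{thm:monodromy} is an algebraic counterpart of the description of rigid analytic motives in \cite{AGV}, and its proof follows the method of fibering in curves from \cite{dJ2} and \cite{Org}. Removing branch points with an additive polynomial is Abhyankar's trick.

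\section*{Leitfaden}

Chapter 1 contains the local monodromy theorem and its consequence for idempotents. In Chapter 2 we construct a closed conical set $SS(M)\supset SS^w(M)$ which controls families of functions, and we bound its dimension from above. These two chapters work in any characteristic. Chapter 3 contains the proofs of Theorems A, B and C.

\section*{Notations and conventions}

The field $k$ is algebraically closed. A variety is an integral quasi-projective $k$-scheme. We fix a number field $\Lambda$ and write $\DA(X)=\DA_{\text{\'et}}(X,\Lambda)$. We write $H^0(X,G)$ for the group of homotopy classes of maps $\one\to G$, and $G_x$ for the pullback of $G$ to a point $x$.

We use the following facts from \cite{Ay2} and \cite{CD} without comment. The six functors preserve constructibility, and constructible motives satisfy continuity. A constructible motive is zero if all its stalks are. Universal homeomorphisms induce equivalences. The unit $\one\to\pi_*\one$ has a retraction if $\pi$ is finite and surjective with normal target, or an alteration between smooth varieties. In particular an algebraic field extension kills no non-zero constructible motive.

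We abbreviate ``universally locally acyclic'' by ULA. For $f:Y\to S$ we put $\D_S(M)=\Hom(M,f^!\one)$. The following holds for constructible $M$ by \cite[Chapter 3, \S 2]{Pre}.
\begin{itemize}
\item[(U1)] By definition $M$ is ULA over $S$ if it is dualizable in the closed symmetric monoidal bicategory of cohomological correspondences over $S$. This holds if and only if
\[
\theta_S:\D_S(M)\boxtimes_S M\longrightarrow\Hom(p_1^*M,p_2^!M)
\]
is an equivalence. It also holds if and only if the K\"unneth maps $M\boxtimes_S h_*G\to(1\times h)_*(M\boxtimes_S G)$ are equivalences for all morphisms $h$ of $S$-schemes of finite type and all $G$.
\item[(U2)] Being ULA is preserved by base change, smooth pullback, proper pushforward and composition with a smooth map $S\to S'$. If $M$ is ULA, then so is $\D_S(M)$, and its formation commutes with base change. For $Y=S$, ULA means dualizable.
\item[(U3)] $M$ is ULA over a dense open subset of $S$. In particular it is ULA if $S$ is the spectrum of a field.
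\end{itemize}
The K\"unneth criterion also gives the following.
\begin{itemize}
\item[(U4)] Being ULA is \'etale local on $Y$, is preserved by tensoring with a dualizable motive, and can be tested after pushforward along a closed immersion. If $M$ is ULA for $f:Y\to S$ and $G$ is ULA for $S\to S'$, then $M\otimes f^*G$ is ULA over $S'$.
\end{itemize}
The \emph{non-ULA locus} of $M$ is the complement of the largest open subset of $Y$ on which $M$ is ULA.

\chapter{Local monodromy over a base of higher dimension}

We first reformulate the vanishing of nearby cycles. Then we show that every motive becomes logarithmic after an alteration. This lets us apply the conservation conjecture along all curves in the special fiber of a degeneration, which gives Theorem \ref{thm:idempotent}.

\section{Motives with vanishing nearby cycles}

\begin{noname}
Let $C$ be a smooth curve over $k$ with generic point $\eta$, and let $x$ be a closed point. Write $j$ and $i$ for the inclusions of $\eta$ and $x$ into $\Spec\mathcal O_{C,x}$, and put $\chi_x=i^*j_*$. The functor $\Psi_x$ is the total nearby cycles functor of the identity of the strict henselization. By \cite[Theorem B]{Pre} and continuity, a constructible motive $D$ on $C$ is dualizable near $x$ if and only if $D_x\to\Psi_x(D_\eta)$ is an equivalence.
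\end{noname}

\begin{lem}\label{lem:flat}
For $M$ in $\DA^{\cons}(\eta)$ the following are equivalent:
\begin{enumerate}
\item $\Psi_x(M)=0$.
\item $j_!M$ is dualizable.
\item $\chi_x(M\otimes G)=0$ for all $G$ in $\DA(\eta)$.
\end{enumerate}
\end{lem}

\begin{proof}
The criterion above shows that (1) and (2) are equivalent. If (2) holds, then $j_*(M\otimes G)\simeq j_!M\otimes j_*G$, which gives (3).

Assume (3). The motive $M$ is dualizable by (U3), and $j_!M\otimes j_!M^\vee\simeq j_*(M\otimes M^\vee)$. Hence the coevaluation of $M$ extends, and so does the evaluation. The triangle identities can be checked on $\eta$ because $j_!$ is fully faithful.
\end{proof}

\begin{lem}\label{lem:generic}
A dualizable motive on a variety which vanishes at the generic point is zero.
\end{lem}

\begin{proof}
Every other point is the center of a divisorial valuation. Apply \cite[Theorem B]{Pre} to the identity of the strict henselization of the valuation ring.
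\end{proof}

\begin{noname}\label{no:cons}
We say that \emph{conservation holds} if all functors $\Psi_x$ with $\Q$-coefficients are conservative, over all algebraically closed fields of the same characteristic as $k$. They are then conservative with $\Lambda$-coefficients as well. Indeed restriction of scalars is conservative, preserves constructibility and commutes with $\Psi_x$.
\end{noname}

\section{Logarithmic motives}

\begin{noname}
A \emph{pair} $(S,U)$ is a variety $S$ with a dense open subset $j:U\to S$. We consider the commutative algebra $\B_S=j_*\one$. For a dualizable $\B_S$-module $D$ and any $G$ the projection formula gives
\begin{equation}\label{eq:proj}
D\otimes_{\B_S}j_*G\simeq j_*(j^*D\otimes G).
\end{equation}
In particular $D\simeq j_*j^*D$.
\end{noname}

\begin{definition}
A motive $V$ on $U$ is \emph{logarithmic} on $(S,U)$ if it is the restriction of a dualizable $\B_S$-module. Equivalently, $j_*V$ is a dualizable $\B_S$-module.
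\end{definition}

\begin{noname}\label{no:log}
Logarithmic motives form a thick subcategory which is closed under duals. A morphism $\pi:S'\to S$ with $\pi(U')\subset U$ gives an algebra map $\pi^*\B_S\to\B_{S'}$. If $V=j^*D$ is logarithmic, then so is its pullback to $U'$, with extension $\pi^*D\otimes_{\pi^*\B_S}\B_{S'}$. In particular we may always shrink $U$.

A dualizable $V$ is logarithmic as soon as $j_*V\otimes_{\B_S}j_*V^\vee$ lies in the image of $j_*$. Indeed the duality datum then extends, and $j_*$ is fully faithful.
\end{noname}

\begin{prop}\label{prop:nodal}
Let $(S,U)$ be a pair. Let $\pi:Y\to S$ be a projective nodal curve with $Y$ integral, which is smooth over $U$, and let $\sigma_1,\dots,\sigma_r$ be disjoint sections of its smooth locus. Put $Y^\circ=\pi^{-1}(U)\setminus\bigcup\sigma_i(S)$ and write $\pi^\circ:Y^\circ\to U$. If $W$ is logarithmic on $(Y,Y^\circ)$, then $\pi^\circ_*W$ is logarithmic after shrinking $U$.
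\end{prop}

\begin{proof}
Write $j_Y:Y^\circ\to Y$. We claim that for constructible $G$ on $U$ the canonical map
\begin{equation}\label{eq:node}
\B_Y\otimes_{\pi^*\B_S}\pi^*j_*G\longrightarrow j_{Y*}\pi^{\circ*}G
\end{equation}
is an equivalence. This is \'etale local on $S$ and $Y$. At a smooth point outside the sections it is smooth base change. Along a section we may replace $(Y,Y^\circ)$ by $(S\times\A^1,U\times\G_m)$, and the claim is the K\"unneth formula over $k$.

Near a node we may replace $Y$ by the pullback of the conic
\[
\mathcal C=\{uv=tw^2\}\subset\PP^2\times\A^1
\]
along a function $t:S\to\A^1$ which is invertible on $U$. Form $\B_{\A^1}$ and $\B_{\mathcal C}$ with respect to the open sets $t\neq0$. Omitting pullbacks from the notation, consider
\begin{equation}\label{eq:conic}
\B_{\mathcal C}\otimes_{\B_{\A^1}}j_*G\longrightarrow j_{Y*}\pi^{\circ*}G.
\end{equation}
By smooth base change its cofiber is supported on the nodes, which are finite over $S$. So it suffices to test \eqref{eq:conic} after applying $\pi_*$.

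The conic is $\PP^1\times\G_m$ over $\G_m$. Hence the direct image of $\B_{\mathcal C}$ is the module $\B_{\A^1}\oplus\B_{\A^1}(-1)[-2]$. By proper base change and the projection formula the source of \eqref{eq:conic} has direct image $j_*G\oplus j_*G(-1)[-2]$. Thus both direct images lie in the image of $j_*$, and the map between them is an equivalence over $U$. Therefore \eqref{eq:conic} is an equivalence. For $G=\one$ it gives $\B_Y\simeq\B_{\mathcal C}\otimes_{\B_{\A^1}}\B_S$, and this identifies \eqref{eq:node} with \eqref{eq:conic}. The claim follows.

Shrink $U$ so that $V=\pi^\circ_*W$ is dualizable, and put $D=j_{Y*}W$. By \eqref{eq:node} and \eqref{eq:proj},
\[
j_*V\otimes_{\B_S}j_*V^\vee\simeq\pi_*(D\otimes_{\pi^*\B_S}\pi^*j_*V^\vee)\simeq\pi_*j_{Y*}(W\otimes\pi^{\circ*}V^\vee).
\]
This lies in the image of $j_*$, so we conclude by \ref{no:log}.
\end{proof}

\begin{thm}\label{thm:monodromy}
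Let $S$ be a variety with function field $K$ and let $V$ be in $\DA^{\cons}(K)$. There are an alteration $S'\to S$ and a dense open $U'\subset S'$ such that $V_{k(S')}$ is the generic stalk of a logarithmic motive on $(S',U')$.
\end{thm}

\begin{proof}
Two alterations are dominated by a third. So by \ref{no:log} and continuity the motives satisfying the conclusion form a thick subcategory, closed under twists and duals. It suffices to treat $V=f_!\one$ for $f:X\to\Spec K$ of finite type. We use induction on $n=\dim X$, for all $S$ at once. If $n=0$, then $V$ is a sum of copies of $\one$ over a finite extension of $K$.

Let $n\geq1$. By localization and induction we may assume that $X$ is affine and integral. Choose a dominant map $g:X\to\A^1_K$ and put $W=g_!\one$. The fibers of $g$ have dimension less than $n$. So we may replace $X$ by $g^{-1}(B)$ for any dense open $B\subset\A^1_K$. Moreover, by induction, $W$ becomes logarithmic on a dense open subset of an alteration $Y_1$ of $S\times\PP^1$. Shrink $B$ so that its preimage lies in this open subset.

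We apply de Jong's semistable reduction for families of curves \cite[Theorem 2.4]{dJ2} to the Stein factorization of the normalization of $Y_1$ over $S$. It gives an alteration $S'\to S$ and an alteration $Y\to Y_1$ such that $Y$ is a projective nodal curve over $S'$ with smooth generic fiber. It also gives disjoint sections of the smooth locus whose complement in the generic fiber is the preimage of $B$. After choosing $U'\subset S'$ small enough, we are in the situation of Proposition \ref{prop:nodal}, and the pullback $W'$ of $W$ is logarithmic on $(Y,Y^\circ)$.

Over $K'=k(S')$ the map $Y^\circ_{K'}\to B_{K'}$ is finite and surjective. Hence $V_{K'}$ is a direct summand of the generic stalk of
\[
\pi^\circ_!W'\simeq(\pi^\circ_*W'^\vee)^\vee(-1)[-2].
\]
After shrinking $U'$ this motive is logarithmic by Proposition \ref{prop:nodal}.
\end{proof}

\section{Idempotents in nearby cycles}

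\begin{noname}\label{no:free}
Let $S$ be smooth and let $U$ be the complement of a strict normal crossings divisor. Consider a stratum along which the divisor has $r$ branches, each given by an equation. The equations define classes $\one(-1)[-1]\to\B_S$. By purity they identify the restriction of $\B_S$ to the stratum with the free commutative algebra on $r$ copies of $\one(-1)[-1]$. Its underlying motive is $(\one\oplus\one(-1)[-1])^{\otimes r}$. In particular it has an augmentation, that is, an algebra map to $\one$.
\end{noname}

\begin{lem}\label{lem:faithful}
In this situation let $y$ be a field-valued point of $S$. Let $\B_{S,y}\to R$ be a map to a commutative algebra which has an augmentation. Then $-\otimes_{\B_{S,y}}R$ is conservative.
\end{lem}

\begin{proof}
We may assume that $R=\one$. Subtracting from each generator its image in $\one$ defines an automorphism of the free algebra $\B_{S,y}$. So we may assume that the generators map to zero. Then $\B_{S,y}$ is a finite extension of twists and shifts of the module $\one$.
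\end{proof}

\begin{noname}
Let $T=\Spec k[\tau]\supset\G_m$. For a $k$-scheme $Y$ and $G$ in $\DA(Y\times\G_m)$ we put $\chi(G)=i^*j_*G\in\DA(Y)$. Here $j$ and $i$ are the inclusions of $\tau\neq0$ and $\tau=0$ into $Y\times T$. The functor $\chi$ is lax monoidal and commutes with proper pushforward.
\end{noname}

\begin{thm}\label{thm:idempotent}
Assume that conservation holds. Let $A$ be a smooth variety, let $V$ be dualizable on $A\times\G_m$, and let $e$ be an idempotent of the ring $H^0(A,\chi\End V)$. Suppose that for all closed points $a$ in a dense open subset of $A$ the image $e_a$ of $e$ in $H^0(a,\chi\End V_a)$ is zero. Then $e=0$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:monodromy} and \cite[Theorem 4.1]{dJ1} there are a smooth alteration $\pi:S\to A\times T$ and a strict normal crossings divisor $\partial$ containing $S_0=\{\tau=0\}$ such that $V$ is logarithmic on $(S,U)$, where $U=S\setminus\partial$. Put $\B=\B_S$ and $D=j_*V$, with $j:U\to S$. The endomorphism algebra of the dualizable $\B$-module $D$ is $j_*\End V$. So $e$ defines an idempotent endomorphism of $D|_{S_0}$. Its image $D_1$ is a dualizable $\B|_{S_0}$-module, and it is constructible as a motive.

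\emph{Step 1: if $D_1$ vanishes at one point of a connected component of $S_0$, then it vanishes on this component.}
Let $C$ be a smooth curve over an algebraically closed extension of $k$, with a closed point $x$, generic point $\eta$ and a map $C\to S_0$. Since $D_1$ is dualizable, the projection formula gives
\[
D_{1,x}\otimes_{\B_x}\chi_x(\B_\eta\otimes G)\simeq\chi_x(D_{1,\eta}\otimes G)
\]
for all $G$ in $\DA(\eta)$. If $D_{1,x}=0$, then $D_{1,\eta}=0$ by Lemma \ref{lem:flat} and conservation. Conversely suppose that $D_{1,\eta}=0$, and take $G=\one$. The algebra $\chi_x(\B_\eta)$ has an augmentation $\chi_x(\B_\eta)\to\chi_x(\one)\to\one$. So $D_{1,x}=0$ by Lemma \ref{lem:faithful}.

Any two points of a connected component are linked by a chain of specializations of codimension one. Each of these is realized by a curve as above, up to algebraic extensions of the two residue fields. To see this, choose a discrete valuation ring of the normalization which realizes the specialization, and lift a transcendence basis of its residue field over $k$. The lifts generate a field over which the ring is a local ring of a curve. Pass to the algebraic closure of this field and normalize.

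\emph{Step 2: $D_1$ vanishes at some point of each connected component.}
The Stein factorization of $\pi$ shows that each connected component of $S_0$ has an irreducible component which dominates $A$. Let $b$ be a general closed point of it, with image $a\in A$. Then $e_a=0$, the map $\pi$ is quasi-finite at $b$, and $\{a\}\times T\not\subset\pi(\partial)$. So there is a smooth curve $C\to S$ with a point $x$ over $b$, which dominates $\{a\}\times T$ and has its generic point in $U$. By \ref{no:log} we have $D_b\otimes_{\B_b}\chi_x(\one)\simeq\chi_x(V|_C)$. The idempotent acts on this through $e_a$. Hence $D_{1,b}=0$ by Lemma \ref{lem:faithful}.

Thus $D_1=0$. In other words $e$ maps to zero in $H^0(S_0,j_*\End V)$.

\emph{Step 3: descent to $A$.}
Let $S^\times=S\setminus S_0$ and $h:U\to S^\times$. Write $\chi_S:\DA(S^\times)\to\DA(S_0)$ for direct image followed by restriction, and put $\mathcal E=\pi^*\End V$. The image $F(G)$ of left multiplication by $e$ on $\chi_S(\mathcal E\otimes G)$ is an exact functor of $G$. We claim that $F(\one)=0$.

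This is Zariski local on $S$, so we may assume that the components of $\partial$ have equations. Let $\iota$ be the inclusion of a stratum of $S^\times$. By \ref{no:free} there is an algebra map $h_*\one\to\iota_*\one$. Since $e$ vanishes in $\chi_S(\mathcal E\otimes h_*\one)=(j_*\End V)|_{S_0}$, we get $F(\iota_*\one)=0$. By localization and purity $\one$ is a finite extension of twists and shifts of the motives $\iota_*\one$. This proves the claim.

So $e$ maps to zero under $\chi\End V\to\pi_*\chi_S\mathcal E\simeq\chi(\End V\otimes\pi_*\one)$. This map has a retraction, hence $e=0$.
\end{proof}

\chapter{The singular support of a motive}

We express universal local acyclicity along a function $f$ as a lifting problem which involves only the difference $f(x')-f(x)$. It follows that for universal families of functions the non-ULA locus depends only on the differential. Nothing in this chapter uses conservation.

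\section{Universal local acyclicity along a function}

\begin{noname}\label{no:rho}
Let $\delta\in\DA(\A^1)$ be the direct image of $\one$ from the origin. Then $\Hom(\delta,\one)\simeq\delta(-1)[-2]$. For a function $g:W\to\A^1$ with zero locus $i:W_0\to W$ and $K$ in $\DA(W)$ there is a canonical map
\[
\rho_g:K\otimes g^*\Hom(\delta,\one)\longrightarrow\Hom(g^*\delta,K).
\]
It is $i_*$ of the purity map $i^*K(-1)[-2]\to i^!K$.
\end{noname}

\begin{lem}\label{lem:rho}
Let $N$ be a constructible motive on $Y$ which is ULA over $A$. Let $f$ be a function on $Y$, so that $Y$ maps to $S=\A^1\times A$. Put
\[
W=Y\times_AY,\qquad g=p_2^*f-p_1^*f,\qquad K=\D_A(N)\boxtimes_AN.
\]
Then $W_0=Y\times_SY$, and $\rho_g$ is identified with $i_*\theta_S$.
\end{lem}

\begin{proof}
We have $\D_A(N)\simeq\D_S(N)(1)[2]$, so $i^*K(-1)[-2]$ is the source of $\theta_S$. The equivalence $\theta_A$ identifies $i^!K$ with its target.

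The transpose of either map is the evaluation $N\otimes\D_S(N)\to\D_S(\one)$ followed by a map $p_1^*\D_S(\one)\otimes p_2^*N\to p_2^!N$ on $W_0$. For $\theta_S$ the latter is the exchange map of the square defining $Y\times_SY$. Factor $Y\to S$ as the graph $Y\to Y\times_AS$ followed by the projection. Its base change along $Y\to S$ is $W_0\to W\to Y$, so the square is cut into two. For $\rho_g$ we get the composition of the exchange maps of these two squares. The two maps agree since exchange maps are compatible with pasting.
\end{proof}

\begin{noname}\label{no:unobstructed}
Let $X$ be a smooth variety and $M$ in $\DA^{\cons}(X)$. Put $K=\D_k(M)\boxtimes M$. By (U3) the identity of $M$ gives a map $\Delta_*\one\to K$ on $X\times X$.

Consider a scheme $W$ over $X\times X$ and a function $g$ on $W$ which vanishes on the preimage $\Delta_W$ of the diagonal. Write $\one_{\Delta_W}$ and $K_W$ for the pullbacks of $\Delta_*\one$ and $K$. Since $\one_{\Delta_W}\otimes g^*\delta\simeq\one_{\Delta_W}$, we obtain a map
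\[
c_g:\one_{\Delta_W}\longrightarrow\Hom(g^*\delta,K_W).
\]
We call $g$ \emph{unobstructed} at $w\in\Delta_W$ if $c_g$ lifts along $\rho_g$ on a Zariski neighborhood of $w$.

Let $\sigma:W'\to W$ be any morphism. The canonical map
\[
\sigma^*\Hom(g^*\delta,K_W)\longrightarrow\Hom(\sigma^*g^*\delta,K_{W'})
\]
is compatible with the maps $\rho$ and $c$. Hence $\sigma^*g$ is unobstructed at $w'$ if $g$ is unobstructed at $\sigma(w')$.
\end{noname}

\begin{lem}\label{lem:unobstructed}
Let $A$ be of finite type over $k$, let $U\subset X\times A$ be open, and let $f$ be a function on $U$. Then $M|_U$ is ULA over $\A^1\times A$ near $u\in U$ if and only if the function $g_f=p_2^*f-p_1^*f$ on $U\times_AU$ is unobstructed at $(u,u)$.
\end{lem}

\begin{proof}
The motive $M|_U$ is ULA over $A$, so Lemma \ref{lem:rho} applies with $S=\A^1\times A$. Under it $c_g$ becomes the correspondence supported on the diagonal which classifies the identity of $M|_U$. If $\theta_S$ is an equivalence, then it lifts. Conversely, an object $N$ of a closed symmetric monoidal category is dualizable if the map $\one\to\Hom(N,N)$ classifying its identity lifts to $\Hom(N,\one)\otimes N$. Apply this to a neighborhood of $u$, in the homotopy category of cohomological correspondences over $S$.
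\end{proof}

\section{Existence and an upper bound}

\begin{noname}
We recall the definition of \cite[Chapter 3, \S 4]{Pre}, for an infinite ground field. The \emph{weak singular support} $SS^w(M)$ is the smallest closed conical subset of $T^*X$ with the following property: if $f$ is a function on an open subset of $X$ and $df_x\notin SS^w(M)$, then $M$ is ULA for $f$ near $x$. Its formation is Zariski local on $X$.

A finite dimensional vector space $E$ with a linear map $E\to\mathcal O(X)$ is called \emph{spanning} if $d:X\times E\to T^*X$, $(x,e)\mapsto de_x$, is surjective. We write $Z_E$ for the non-ULA locus of $M$ for the map $X\times E\to\A^1\times E$, $(x,e)\mapsto(e(x),e)$.
\end{noname}

\begin{prop}\label{prop:SS}
There is a unique closed conical subset $SS(M)\subset T^*X$ such that $Z_E=d^{-1}SS(M)$ for every spanning space $E$ on an open subset of $X$. It contains $SS^w(M)$.
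\end{prop}

\begin{proof}
We may assume that $X$ is affine. Let $E$ be spanning, with basis $(e_i)$. Let $(A,U,f)$ be as in Lemma \ref{lem:unobstructed}, let $(x,a)\in U$ be a closed point, and let $e\in E$ satisfy $de_x=d(f_a)_x$. We claim that $M|_U$ is ULA over $\A^1\times A$ near $(x,a)$ if $(x,e)\notin Z_E$.

In the local ring of $U\times_AU$ at $w=(x,x,a)$, let $I$ be the ideal of the diagonal and $\mathfrak m$ the maximal ideal. Then $I/\mathfrak mI=T_x^*X$. So the functions $g_{e_i}$ generate $I$, and $g_f-g_e\in\mathfrak mI$. Write
\[
g_f=g_e+\sum_i\sigma_ig_{e_i},\qquad\sigma_i\in\mathfrak m.
\]
Near $w$ define a morphism to $X\times X\times E$ by $\sigma=(p_1,p_2,e+\sum\sigma_ie_i)$. It sends $w$ to $(x,x,e)$, and it pulls back the universal difference function to $g_f$. The claim follows from \ref{no:unobstructed} and Lemma \ref{lem:unobstructed}.

Apply the claim to the universal function of $E$ itself. It shows that $Z_E$ is a union of fibers of $d$, hence the preimage of a closed subset of $T^*X$. Applied to other spanning spaces, it shows that this subset does not depend on $E$. It is conical since $\G_m$ acts compatibly on $X\times E$ and $\A^1\times E$. The case $A=\Spec k$ gives the last assertion.
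\end{proof}

\begin{prop}\label{prop:upper}
We have $\dim SS(M)\leq n$, where $n=\dim X$.
\end{prop}

\begin{proof}
We may assume that $X$ is affine. Choose $E$ which surjects onto the $1$-jets at any two distinct points. Suppose that $SS(M)$ has a component $C$ of dimension $c\geq n+1$. Then $Z=d^{-1}(C)$ is irreducible of dimension $c+\dim E-n$.

Let $r$ be the dimension of the general non-empty fiber of $Z\to\A^1\times E$. The triples $(x,x',e)$ with $x\neq x'$, $de_x,de_{x'}\in C$ and $e(x)=e(x')$ form a set of dimension at most $2c+\dim E-2n-1$. If $r\geq1$, this set has dimension at least $\dim Z+r$. So $r\leq c-n-1$, and this also holds if $r=0$. Hence the image of $Z$ has dimension at least $\dim E+1$ and is dense. This contradicts (U3).
\end{proof}

\begin{lem}\label{lem:closed}
Let $i:X\to X'$ be a closed immersion of smooth affine varieties, and let $\mathrm{res}:T^*X'|_X\to T^*X$ be the restriction. Then
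\[
SS(i_*M)=\mathrm{res}^{-1}SS(M),\qquad SS^w(i_*M)\subset\mathrm{res}^{-1}SS^w(M).
\]
\end{lem}

\begin{proof}
A spanning space on $X'$ is spanning on $X$. By (U4) the non-ULA loci of $M$ and $i_*M$ agree for every family of functions on $X'$.
\end{proof}

\chapter{Equidimensionality and the conservation conjecture}

We use the Fourier transform to turn an isolated characteristic point into an idempotent, to which Theorem \ref{thm:idempotent} applies. Then we construct motives with small singular support and complete the proof of Theorem A. The last two sections contain the applications.

In \S\S\ref{sec:AS}, \ref{sec:equidim} and \ref{sec:schur} the field $k$ has characteristic $p$ and $\Lambda$ contains the $p$-th roots of unity. Enlarging $\Lambda$ is harmless. Extension of scalars is conservative and commutes with the K\"unneth maps, so it does not change non-ULA loci. For conservation see \ref{no:cons}.

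\section{The Artin--Schreier kernel}\label{sec:AS}

\begin{noname}
Let $L\in\DA(\A^1)$ be the invertible motive attached to the Artin--Schreier cover and a non-trivial character of $\FF_p$. We write $L(f)=f^*L$, so that $L(f+f')\simeq L(f)\otimes L(f')$. The cover is again $\A^1$, hence $L$ has no cohomology with compact support. Let $\LL\in\DA(\PP^1\times T)$ be the extension by zero of $L(y/\tau)$ from $\A^1\times\G_m$.
\end{noname}

\begin{lem}\label{lem:KL}
The motive $\LL$ is ULA over $T$.
\end{lem}

\begin{proof}
Let $h:T''\to T'$ be a morphism over $T$, let $G$ be in $\DA(T'')$, and put $F=(1\times h)_*(\LL\boxtimes_TG)$. The K\"unneth map is an equivalence outside $B=\{\tau=0\}\cup\{y=\infty\}$. Its source vanishes on $B$, so we have to show that $F|_B=0$.

Let $\G_a$ act on $\PP^1\times T'$ by $\alpha(u,y)=y+\tau u$. By smooth base change $\alpha^*F\simeq L\boxtimes F$. The action is trivial on $B$, so $\one\boxtimes F|_B\simeq L\boxtimes F|_B$. Taking direct images with compact support along $\G_a$ gives $F|_B(-1)[-2]=0$.
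\end{proof}

\begin{lem}\label{lem:sato}
In the situation of \ref{no:rho} the cofiber of $\rho_g$ is $\chi(K\otimes L(g/\tau))$.
\end{lem}

\begin{proof}
Put $s=1/\tau$ and $G=K\otimes L(sg)$, and let $r:W\times\A^1_s\to W$ be the projection. Compactifying $\A^1_s$ shows that $\chi(G)$ is the cofiber of $r_!G\to r_*G$. We have $r_\#L(-sg)\simeq g^*\delta$, so $r_*G\simeq\Hom(g^*\delta,K)$ by adjunction.

In the universal case $(W,g,K)=(\A^1,y,\one)$ we have $\chi(G)=0$ by Lemma \ref{lem:KL}. Thus $r_!L(sy)\simeq r_*L(sy)\simeq\Hom(\delta,\one)$. In general $r_!G\to r_*G$ is the composition
\[
K\otimes g^*r_!L(sy)\overset\sim\longrightarrow K\otimes g^*r_*L(sy)\longrightarrow r_*G,
\]
and the second map is $\rho_g$ under the identifications above.
\end{proof}

\section{Conservation implies equidimensionality}\label{sec:equidim}

\begin{prop}\label{prop:key}
Assume that conservation holds. Let $A$ be a smooth variety, $q:Y\to A$ a proper morphism, $\varphi:Y\to\PP^1$ a morphism and $N$ a constructible motive on $Y$ which is ULA over $A$. Let $Z_1,Z_2$ be disjoint closed subsets of $Y$ which are finite over $A$ and contained in $\varphi^{-1}(\A^1)$. Suppose that:
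\begin{enumerate}
\item $N$ is ULA over $\PP^1\times A$ outside $Z=Z_1\sqcup Z_2$.
\item For all closed points $a$ in a dense open subset of $A$, the motive $N|_{Y_a}$ is ULA over $\PP^1$ near $Z_{1,a}$.
\end{enumerate}
Then $N$ is ULA over $\PP^1\times A$ near $Z_1$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:KL} and (U4) the motive $N\otimes\varphi^*\LL$ on $Y\times T$ is ULA over $A\times T$ outside $Z\times\{0\}$. It vanishes on $\tau=0$. Outside $Z\times\{0\}$ its relative dual has the same two properties by (U2). Let $P$ and $P'$ be the restrictions of the motive and its dual to $Y\times\G_m$. The K\"unneth criterion shows the following:
\begin{itemize}
\item[$(*)$] For every $A$-scheme $Y'$ of finite type and every $G$ on $Y'\times\G_m$, the motives $\chi(P\boxtimes G)$ and $\chi(P'\boxtimes G)$ on $Y\times_AY'$ are supported on $Z\times_AY'$.
\end{itemize}

The motive $V=q_*P$ on $A\times\G_m$ is dualizable, with dual $q_*P'$. So the algebra $\R=\chi\End V$ is the direct image of $\chi(P\boxtimes P')$. By $(*)$ this motive is supported on $Z\times_AZ$. Hence
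\[
\R=\bigoplus_{\alpha,\beta\in\{1,2\}}\R_{\alpha\beta},
\]
where $\R_{\alpha\beta}$ is the contribution of $Z_\alpha\times_AZ_\beta$.

Let $\omega$ be the relative dualizing motive of $q$. The evaluation $V^\vee\otimes V\to\one$ is the direct image of $P'\boxtimes P\to\Delta_*\omega$ followed by the trace $q_*\omega\to\one$. So the multiplication of $\R$ is obtained from the map
\[
\chi(P\boxtimes P')\boxtimes\chi(P\boxtimes P')\longrightarrow\chi(P\boxtimes\Delta_*\omega\boxtimes P')
\]
on the fourfold fiber product of $Y$. One pushes forward along the two middle factors, applies the trace, and then pushes forward to $A$. The target above is supported on the middle diagonal, and there are no non-zero maps between motives with disjoint closed supports. Therefore the multiplication is zero on $\R_{\alpha\beta}\otimes\R_{\gamma\epsilon}$ for $\beta\neq\gamma$, and it maps $\R_{\alpha\beta}\otimes\R_{\beta\epsilon}$ to $\R_{\alpha\epsilon}$.

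Let $e\in H^0(A,\R_{11})$ be the component of the unit. By these rules left multiplication by $e$ is the identity of $\R_{11}$. In particular $e$ is idempotent.

Let $a$ be as in (2). The base change map for $a$ is the direct image of a map $\chi(P\boxtimes P')|_{Y_a\times Y_a}\to\chi(P_a\boxtimes P'_a)$. By $(*)$ applied to $Y_a$, the target is supported on $Z_{2,a}\times Y_a$. So $e_a=0$. Theorem \ref{thm:idempotent} gives $e=0$, and hence $\R_{11}=0$.

Since $Z_1\times_AZ_1$ is finite over $A$, it follows that $\chi(P\boxtimes P')$ vanishes on $Y_1\times_AY_1$, where $Y_1=\varphi^{-1}(\A^1)\setminus Z_2$. On this set $P'\boxtimes P$ is $K\otimes L(g/\tau)$, with $K$ and $g$ as in Lemma \ref{lem:rho} for $f=\varphi$. By Lemmas \ref{lem:sato} and \ref{lem:rho} the map $\theta_{\A^1\times A}$ of $N|_{Y_1}$ is an equivalence.
\end{proof}

\begin{thm}\label{thm:equidim}
Assume that conservation holds. Let $X$ be a smooth variety of dimension $n$ and $M$ in $\DA^{\cons}(X)$. Then $SS^w(M)=SS(M)$, and all irreducible components of this set have dimension $n$.
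\end{thm}

\begin{proof}
The statement is local. By Lemma \ref{lem:closed} and extension by zero we may assume that $X=\PP^n$. Put $C=SS(M)$ and let $(x,\xi)$ be a closed point of $C$. By Proposition \ref{prop:upper} we have $\dim C\leq n$. We have to show that $C$ has dimension at least $n$ at $(x,\xi)$, and that $(x,\xi)\in SS^w(M)$.

Let $E=H^0(\PP^n,\mathcal O(3))$. It surjects onto the $1$-jets at any two distinct points. Trivialize $\mathcal O(3)$ near $x$, and let $E_0$ be the affine space of sections $s$ with $s(x)=0$ and $ds_x=\xi$. A general pair $(s_0,s_1)\in E_0\times E$ has the following properties.
\begin{itemize}
\item[(a)] We have $s_1(x)\neq0$, and $ds_1\notin C$ at all zeros of $s_1$.
\item[(b)] We have $d(s_0-ys_1)\notin C$ at all common zeros of $s_0$ and $s_1$, for all $y\in k$.
\item[(c)] There are only finitely many points with $s_1\neq0$ and $d(s_0/s_1)\in C$.
\end{itemize}
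Indeed, a prescribed point of $C$ imposes $n+1$ independent conditions in (a). If it does not lie over $x$, it imposes $n+2$ conditions in (b), where $y$ is one more parameter, and $n$ conditions in (c).

Consider
\[
Y=\{(x',[y_0:y_1],s)\in\PP^n\times\PP^1\times E\ :\ y_1s(x')=y_0s_1(x')\}
\]
with $\varphi=y_0/y_1$, and let $N$ be the pullback of $M$. Let $Z$ be its non-ULA locus over $\PP^1\times E$. Locally $Y\to\PP^1\times E$ is the base change of the universal function of $E$ along $(y,s)\mapsto(0,y_1s-y_0s_1)$. So $d(y_1s-y_0s_1)_{x'}\in C$ at every point of $Z$. By (a) and (b) the fiber of $Z$ over $s_0$ does not meet $\{s_1=0\}$. Over $\{s_1\neq0\}$ the map $\varphi$ is the universal function $s/s_1$. There Proposition \ref{prop:SS} gives
\begin{equation}\label{eq:Z}
Z=\{(x',s):d(s/s_1)_{x'}\in C\}.
\end{equation}
In particular $z=(x,s_0)$ lies in $Z$.

The set $Z$ is proper over $E$, and its fiber over $s_0$ is finite by (c). Hence there is a connected affine \'etale neighborhood $(A,a_0)$ of $s_0$ over which $Z$ is finite, avoids $\{s_1=0\}$, and splits as $Z_1\sqcup Z_2$ with $Z_{1,a_0}=\{z\}$. The motive $N$ is ULA over $A$. This follows from (U3) and base change on $\{s_1\neq0\}$, and from (U2) outside $Z$. Since $z$ lies in the non-ULA locus, hypothesis (2) of Proposition \ref{prop:key} must fail.

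Any closed subset of $Z_1$ which misses $z$ has a closed image in $A$ which misses $a_0$. Suppose that $C$ has dimension less than $n$ at $(x,\xi)$. By \eqref{eq:Z} the components of $Z_1$ through $z$ then have dimension less than $\dim A$. So $Z_1$ does not dominate $A$, and hypothesis (2) holds. Suppose instead that $(x,\xi)\notin SS^w(M)$. Then the closed set of points of $Z_1$ with $d(s/s_1)\in SS^w(M)$ misses $z$. Again hypothesis (2) holds, by the definition of $SS^w(M)$. Both cases are impossible.
\end{proof}

\section{The converse}

\begin{prop}\label{prop:bump}
Let $k$ have characteristic $p$, and suppose that some functor $\Psi_x$ over $k$ is not conservative. Then there are an algebraically closed extension $K$ of $k$ and a non-zero dualizable motive on $\PP^1_K$ whose stalk at $\infty$ vanishes.
\end{prop}

\begin{proof}
Let $C$ be the smooth projective curve in question, and let $M\neq0$ satisfy $\Psi_x(M)=0$. Spread $M$ out to a dualizable motive on a dense open $U\subset C\setminus\{x\}$. Choose a function $g$ on $C$ whose only pole is $x$, of order prime to $p$. Then $g$ is separable.

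Let $H\subset k$ be the finite additive group generated by the finite branch values of $g$ and by $g(C\setminus(U\cup\{x\}))$. The additive polynomial $h(t)=\prod_{v\in H}(t-v)$ is \'etale on $\A^1$. So $f=h\circ g$ is finite \'etale over $\G_m$, with $f^{-1}(\G_m)\subset U$ and $f^{-1}(\infty)=\{x\}$. The motive $M'=f_*M$ is dualizable on $\G_m$ and non-zero. For every $G$ we have
\[
\chi_\infty(M'\otimes G)\simeq\chi_x(M\otimes f^*G)=0.
\]
By Lemma \ref{lem:flat} the extension by zero of $M'$ is dualizable near $\infty$.

Let $K$ be an algebraic closure of $k(c)$, and consider $M''=M'(t)\otimes M'(c/t)$ on $\G_{m,K}$. Here the brackets denote pullback. Condition (3) of Lemma \ref{lem:flat} holds for $M''$ at $\infty$ because of the first factor, and at $0$ because of the second. So its extension by zero is dualizable on $\PP^1_K$.

It remains to see that $M''\neq0$. Its generic stalk is obtained from the generic stalk of $M'\boxtimes M'$ on $\G_m^2$ by an algebraic field extension. If it were zero, then $M'\boxtimes M'=0$ by Lemma \ref{lem:generic}, and so $M'\otimes M'=0$. But $M'$ is a retract of $M'\otimes M'^\vee\otimes M'$.
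\end{proof}

\begin{noname}
In the next proposition $K$ is an infinite field. We work either in $\DA(-)$ or, if $K$ has characteristic zero, in the motivic $\infty$-category $\DM(-,\FF_2)$ of modules over mod $2$ motivic cohomology. The properties (U1), (U2) hold in every motivic $\infty$-category.
\end{noname}

\begin{prop}\label{prop:small}
Let $M$ be a dualizable motive on $\PP^1_K$ with $M_\infty=0$ and $M_0\neq0$. Then there is a constructible motive $N$ on $\A^2_K$ such that the line spanned by $dy$ in the cotangent space at the origin is an irreducible component of $SS^w(N)$.
\end{prop}

\begin{proof}
Consider
\[
Y=\{(x,y,[u:v])\in\A^2\times\PP^1:vy=ux^3\}.
\]
The projection $\pi:Y\to\A^2$ is proper, and it is an isomorphism outside the origin. The chart $v\neq0$ is an affine plane with coordinates $x$ and $t=u/v$, on which $y=tx^3$. Let $\widetilde M$ be the pullback of $M$ to $Y$. It is dualizable and vanishes on $v=0$. Put $N=\pi_*\widetilde M$.

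Outside the origin $N$ is dualizable, hence ULA for every smooth function. Let $f$ be a smooth function near the origin with $\partial_xf(0)\neq0$. Along $x=0$ the derivative of $f(x,tx^3)$ with respect to $x$ is $\partial_xf(0)$. So $f\circ\pi$ is smooth outside $v=0$. The cofiber of a K\"unneth map for $\widetilde M$ is the tensor product of $\widetilde M$ with the corresponding cofiber for $\one$. The latter is supported over $v=0$, so the tensor product is zero. Thus $\widetilde M$ is ULA for $f\circ\pi$, and $N$ is ULA for $f$. This shows that $SS^w(N)$ lies in the union of the zero section and the line spanned by $dy$ at the origin.

It remains to show that $N$ is not ULA for $y$ at the origin. Write $j$ for the inclusions of $y\neq0$. The cofiber of the K\"unneth map $N\otimes y^*j_*\one\to j_*j^*N$ is $\pi_*(\widetilde M\otimes Q)$, where $Q$ is the cofiber of $y^*j_*\one\to j_*\one$ on $Y$. We only need $Q$ on the chart $v\neq0$.

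On the smooth locus of the divisor $tx=0$ both stalks are $\one\oplus\one(-1)[-1]$. The map is triangular with diagonal entries $1$ and the multiplicity of $tx^3$, which is $1$ or $3$. So $Q$ vanishes there. At $t=x=0$ the map is a split injection into $(\one\oplus\one(-1)[-1])^{\otimes2}$. We obtain
\[
\pi_*(\widetilde M\otimes Q)_0\simeq M_0(-1)[-1]\oplus M_0(-2)[-2]\neq0.\qedhere
\]
\end{proof}

\begin{noname}[Proof of Theorem A]\label{pf:A}
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm:equidim}, and (2)$\Rightarrow$(3) is clear. Suppose that $M$ is a counterexample to (4). It has a non-zero stalk at some point of $\A^1$. After passing to the algebraic closure of the residue field and translating, we may assume that $M_0\neq0$. Then Proposition \ref{prop:small} contradicts (3). Finally (4)$\Rightarrow$(1) is Proposition \ref{prop:bump}.\qed
\end{noname}

\section{Application: Schur finiteness}\label{sec:schur}

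\begin{noname}
A motive is \emph{Schur finite} if it is killed by a Schur functor $S_\lambda$. Such motives form a thick subcategory which is closed under tensor products and duals, and which contains the motives of schemes of dimension at most one \cite{Maz}.
\end{noname}

\begin{lem}\label{lem:schur}
Let $W$ be logarithmic on $(C,U)$, where $C$ is a smooth curve. Put $D=j_*W$ and $\B=\B_C$, and let $x$ be a closed point of $C$.
\begin{enumerate}
\item If $W_\eta$ is Schur finite, then so is $D_x$.
\item If $D_x$ and a $\B_x$-module $Q$ are Schur finite as motives, then so is $D_x\otimes_{\B_x}Q$.
\item If conservation holds and $D_x$ is Schur finite, then so is $W_\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
We form $S_\lambda D$ in $\B$-modules. It is dualizable, so it equals $j_*S_\lambda W$.

(1) If $S_\lambda W_\eta=0$, then $S_\lambda D=0$ by Lemma \ref{lem:generic}. So $S_\lambda$ kills $D_x\otimes_{\B_x}\one$. The motive $D_x$ is an extension of twists and shifts of this object.

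(2) The $\B_x$-module $D_x$ is compact, so it is a retract of a finite stage of its bar resolution. Hence $D_x\otimes_{\B_x}Q$ lies in the thick subcategory generated by the motives $D_x\otimes\B_x^{\otimes m}\otimes Q$.

(3) By (2) some $S_\lambda$ kills $D_x\otimes_{\B_x}\one$. Then $(S_\lambda D)_x=0$ by Lemma \ref{lem:faithful}. The projection formula gives $\chi_x(S_\lambda W_\eta\otimes G)=0$ for all $G$. So $S_\lambda W_\eta=0$ by Lemma \ref{lem:flat} and conservation.
\end{proof}

\begin{thm}\label{thm:schur}
Assume that conservation holds in characteristic $p$. Then every constructible motive over a field of characteristic $p$ is Schur finite. Every smooth hypersurface of degree prime to $p$ has a finite dimensional Chow motive.
\end{thm}

\begin{proof}
We may assume that the field $k$ is algebraically closed. We show by induction on $\dim X$, over all fields at once, that $f_!\one$ is Schur finite for $f:X\to\Spec k$. Fiber $X$ over a line as in the proof of Theorem \ref{thm:monodromy}. This reduces us to the following claim. Let $\pi:C\to\Spec k$ be a smooth projective curve, and let $W$ be logarithmic on $(C,U)$ with Schur finite generic stalk. Then $\pi_*D$ is Schur finite, where $D=j_*W$.

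Choose a finite map $\varphi:C\to\PP^1$ which is \'etale over $\infty$ and satisfies $\varphi^{-1}(\infty)\subset U$. Put $\B=\B_C$, and consider the motives
\[
V=\pi_*(D\otimes\varphi^*\LL),\qquad V_1=\pi_*(\B\otimes\varphi^*\LL)
\]
over $k(\tau)$. The motive $V_1$ is built from motives of curves and points, so it is Schur finite. By Theorem \ref{thm:monodromy} both become logarithmic on a smooth projective curve covering the $\tau$-line. Choose points of this curve above $\tau=0$ and $\tau=\infty$. Write $\chi_0$ and $\chi_\infty$ for the functors $i^*j_*$ at these points, also on the product with $C$.

By Lemma \ref{lem:KL} the $\B$-module $Q=\chi_0(\B\otimes\varphi^*\LL)$ has finite support. Its stalks are direct summands of $\chi_0(V_1)$, so they are Schur finite by Lemma \ref{lem:schur}(1). The projection formula gives
\[
\chi_0(V)\simeq\pi_*(D\otimes_{\B}Q)\simeq\bigoplus_xD_x\otimes_{\B_x}Q_x.
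\]
This is Schur finite by parts (1) and (2) of the lemma. By part (3) so is $V$, and by part (1) so is $\chi_\infty(V)$.

On $\varphi^{-1}(\A^1)$ we have $\chi_\infty(D\otimes\varphi^*\LL)\simeq D\otimes\chi_\infty(\one)$, since $L(\varphi/\tau)$ extends across $\tau=\infty$. At a pole $x$ of $\varphi$ the stalk is $D_x\otimes\chi_\infty(\LL)_{y=\infty}$. The direct image of $\LL$ along $\PP^1$ vanishes, so $\chi_\infty(\LL)_{y=\infty}\simeq\chi_\infty(\one)(-1)[-1]$. Hence $\chi_\infty(V)$ and $\pi_*D\otimes\chi_\infty(\one)$ differ by Schur finite contributions from the poles. Since $\one$ is a direct summand of $\chi_\infty(\one)$, the claim follows.

For the second assertion we deform to the Fermat hypersurface, as in \cite[\S 5]{Ay1}. Join the given hypersurface to the Fermat hypersurface by a pencil. The primitive motives of its smooth members form a dualizable motive $\mathcal H$ on an open subset of $\PP^1$. The Fermat hypersurface has a finite dimensional motive \cite{KaSh}, \cite{Kim}, and its primitive cohomology lies in one degree. So an exterior or symmetric power of $\mathcal H$ vanishes at the Fermat point. It vanishes at the generic point by Lemma \ref{lem:flat} and conservation, and everywhere by Lemma \ref{lem:generic}.
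\end{proof}

\section{Application: a counterexample for Nisnevich motives}

\begin{noname}
Let $\pi:U'\to U$ be an \'etale double cover of a smooth complex curve. In $\DM(U,\FF_2)$ the composition of the unit $\one\to\pi_*\one$ and the trace $\pi_*\one\to\one$ is zero. So the trace factors through the cofiber of the unit. Let $\mathrm{Kos}(\pi)$ be the fiber of this factorization. It is dualizable, and it becomes zero wherever the cover splits. These are the Koszul objects studied by Balmer--Gallauer \cite{BG}.
\end{noname}

\begin{thm}\label{thm:nis}
Let $K=\mathbb C(c)$. There is a constructible object of $\DM(\A^2_K,\FF_2)$ whose weak singular support has an irreducible component of dimension one.
\end{thm}

\begin{proof}
Let $\pi_1$ and $\pi_2$ be the double covers of $\PP^1_{\mathbb C}$ branched over $\{0,\infty\}$ and $\{1,-1\}$. Let $M$ be the extension by zero of $\mathrm{Kos}(\pi_1)\otimes\mathrm{Kos}(\pi_2)$ from the complement of the four points. At each branch point of one cover, the other cover provides a Nisnevich neighborhood on which $M$ is zero. So $M$ is dualizable on $\PP^1$, and $M_\infty=0$.

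We show that the generic stalk of $M$ is non-zero. By \cite[\S 3.4]{Voe} the bounded homotopy category of permutation modules over the Galois group embeds fully faithfully into motives. The generic stalk corresponds, up to a shift, to the tensor product of the two complexes
\[
\FF_2\longrightarrow\FF_2[\Gamma/\Gamma_i]\longrightarrow\FF_2,\qquad i=1,2,
\]
where $\Gamma=(\mathbb Z/2)^2$ and $\Gamma_1,\Gamma_2$ have index two. The Brauer quotient at $\Gamma$ is an additive tensor functor on permutation modules. It preserves $\FF_2$ and kills $\FF_2[\Gamma/\Gamma_i]$. So it sends our complex to a non-zero complex with zero differential, and the complex is not contractible.

Thus the pullback of $M$ to $\PP^1_K$ has a non-zero stalk at the rational point $c$. Translate this point to $0$ and apply Proposition \ref{prop:small}.
\end{proof}

\begin{thebibliography}{KaSh}

\bibitem[Ay1]{Ay1} J. Ayoub, \emph{The motivic vanishing cycles and the conservation conjecture}, in: Algebraic cycles and motives, Vol. 1, Cambridge University Press, 2007.

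\bibitem[Ay2]{Ay2} J. Ayoub, \emph{La r\'ealisation \'etale et les op\'erations de Grothendieck}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[Ay3]{Ay3} J. Ayoub, \emph{Anabelian presentation of the motivic Galois group in characteristic zero}, preprint.

\bibitem[AGV]{AGV} J. Ayoub, M. Gallauer and A. Vezzani, \emph{The six-functor formalism for rigid analytic motives}, Forum Math. Sigma 10 (2022).

\bibitem[BG]{BG} P. Balmer and M. Gallauer, \emph{The geometry of permutation modules}, Invent. Math. (2025).

\bibitem[Bei]{Bei} A. Beilinson, \emph{Constructible sheaves are holonomic}, Selecta Math. 22 (2016).

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{\'Etale motives}, Compos. Math. 152 (2016), and \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[dJ1]{dJ1} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES 83 (1996).

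\bibitem[dJ2]{dJ2} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier 47 (1997).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[KaSh]{KaSh} T. Katsura and T. Shioda, \emph{On Fermat varieties}, T\^ohoku Math. J. 31 (1979).

\bibitem[KL]{KL} N. Katz and G. Laumon, \emph{Transformation de Fourier et majoration de sommes exponentielles}, Publ. Math. IH\'ES 62 (1985).

\bibitem[Kim]{Kim} S.-I. Kimura, \emph{Chow groups are finite dimensional, in some sense}, Math. Ann. 331 (2005).

\bibitem[Lau]{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).

\bibitem[LZ]{LZ} Q. Lu and W. Zheng, \emph{Categorical traces and a relative Lefschetz--Verdier formula}, Forum Math. Sigma 10 (2022).

\bibitem[Maz]{Maz} C. Mazza, \emph{Schur functors and motives}, K-Theory 33 (2004).

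\bibitem[Org]{Org} F. Orgogozo, \emph{Modifications et cycles proches sur une base g\'en\'erale}, Int. Math. Res. Not. (2006).

\bibitem[Pre]{Pre} B. Preis, \emph{Motivic nearby cycles functors, local monodromy and universal local acyclicity}, arXiv:2305.03405.

\bibitem[Sai]{Sai} T. Saito, \emph{Characteristic cycles of constructible sheaves and microlocalization}, arXiv:2607.17026.

\bibitem[SXY]{SXY} T. Saito, J. Xiong and E. Yang, \emph{Singular supports, characteristic cycles, and microlocalization of constructible sheaves}, arXiv:2609.06625.

\bibitem[Voe]{Voe} V. Voevodsky, \emph{Triangulated categories of motives over a field}, in: Cycles, transfers, and motivic homology theories, Ann. of Math. Stud. 143, 2000.

\bibitem[YZ]{YZ} E. Yang and Y. Zhao, \emph{Cohomological Milnor formula and Saito's conjecture on characteristic classes}, Invent. Math. (2025).

\end{thebibliography}

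\end{document}
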